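\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}\def\eps{\varepsilon}
\def\cZ{\mathcal Z}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cM{\mathcal M}\def\cK{\mathcal K}\def\cU{\mathcal U}\def\cE{\mathcal E}

\begin{document}
\title[Queueing networks with blocking]{Diffusive scaling limit of queueing networks with blocking and the time to deadlock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a heavy traffic limit theorem for open networks of single-server queues with finite buffers, blocking after service, and arbitrary Markovian routing between stations. Interarrival and service times have densities and finite variances, and service times are unbounded. With buffers of order $n$ and time sped up by $n^2$, the queue lengths converge to an obliquely reflecting Brownian motion in a box, absorbed when all buffers along a routing cycle are full. The rescaled time to deadlock converges jointly to the absorption time. The reflection directions at full buffers come from averaging in a boundary layer. They are explicit for exponential networks, and in general they are not determined by two moments. Either the time to deadlock is of order $n^2$, with convergence of means, or it is of larger order. For two stations we give an exact criterion. The proof includes an induction over the corners of the box, which applies even where the reflection matrix is not completely-$\mathcal S$.
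\end{abstract}
\maketitle

\section{Introduction}

\subsection{Open networks in heavy traffic}
A generalized Jackson network consists of $d$ single-server stations with renewal arrivals and i.i.d.\ service times. A customer who finishes service at station $i$ proceeds to station $j$ with probability $p_{ij}$, and leaves with the remaining probability. In 1984, Reiman \cite{Re} proved that when buffers are infinite and the load is close to critical, the rescaled queue lengths converge to a semimartingale reflecting Brownian motion (SRBM) in the orthant. His theorem allows any routing matrix. The limit depends on the interarrival and service times only through their means and variances.

\subsection{Networks with blocking}
Now give station $i$ room for only finitely many customers, including the one at the server. An external customer who finds its station full is lost. A customer who finishes service at $i$ and selects a full station $j$ stays at server $i$. That server is then \emph{blocked by $j$} and does no work. When a place opens at $j$, the customer who has waited longest for $j$ takes it immediately. This opens a place at that customer's former station, and so on. The rule is called \emph{blocking after service}, manufacturing blocking, or Type I blocking.

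A \emph{cycle} is a directed cycle in the graph with edges $\{(i,j):p_{ij}>0\}$. If each server along a cycle is blocked by the next, none of them will ever work again. The first time this happens is the \emph{time to deadlock}.

We prove the analogue of Reiman's theorem for these networks. To our knowledge this problem has been open for general routing. There are two obstacles.

First, a full buffer does not push the queue length vector in a single direction. The push depends on which upstream servers are blocked, and that set changes on the microscopic time scale. Second, blocking holds customers inside a cycle. Where a whole cycle is full, the reflection directions need not have any positive combination that points into the state space. The usual tightness arguments then fail, and an SRBM need not exist beyond the first visit to such a point.

\subsection{Overview of main results}
Theorem \ref{thm:layer} shows that the input lost at a full station is divided among its sources in deterministic proportions. These give the reflection directions. Proposition \ref{prop:formulas} computes them in two cases, and shows that the two-moment universality of Reiman's theorem fails under blocking.

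Our main result is Theorem \ref{thm:main}. It gives the joint limit of the queue lengths and the time to deadlock. In particular, there is no intermediate regime in which a cycle becomes full on the diffusive scale and then recovers. Theorem \ref{thm:dichotomy} and Corollary \ref{cor:two} describe the order of the time to deadlock. For two exponential stations that feed each other, with service rates $\mu_1,\mu_2$, it is of order $n^2$ exactly when
\begin{equation}\label{eq:criterion}
(\mu_1-\mu_2)(\mu_1^2p_{12}-\mu_2^2p_{21})>0 .
\end{equation}

\subsection{Related work}
Dai and Dai \cite{DD} proved convergence to an SRBM in a box for networks with deterministic feedforward routing, where a server stops whenever its downstream buffer is full. Neither obstacle above arises in that setting, and no densities are needed. Bardhan \cite{Ba} presented Brownian limits in a rectangle for networks with losses and with manufacturing blocking. We have seen only the abstract of \cite{Ba}, so we cannot compare hypotheses in detail. It describes a limit that is reflected and not absorbed. By Corollary \ref{cor:two}, such a limit cannot hold for all the networks considered here.

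Palmer, Harper and Knight \cite{PHK} computed expected times to deadlock from Markov chain models of networks with one or two stations. Atar and Budhiraja \cite{AB} obtained a planar diffusion limit at a corner that violates the completely-$\mathcal S$ condition. For recent work on state-dependent networks with infinite buffers, see \cite{Mi}.

Our proof uses several known techniques. Invariance principles for SRBMs based on oscillation inequalities are due to Williams \cite{Wi}, Dai and Dai \cite{DD}, and Kang and Williams \cite{KW}. The absence of pushing on edges goes back to Reiman and Williams \cite{RW}. Keating, Kim, Loeser and Lyu \cite{KKLL} extended both facts to Skorokhod decompositions with more pushing terms than faces, under what they call the weak $\mathcal S$-condition. Lemmas \ref{lem:osc} and \ref{lem:limit} follow their scheme. Their theorem allows one principal direction per face and needs the condition at every corner. Neither holds here, so we give proofs. Correcting a queue length by residual times to obtain a martingale is standard \cite{Kus,DM}, as is averaging by occupation measures \cite{Ku}. Averaged boundary drifts for lattice walks in a quadrant appear in \cite{CMW}.

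\subsection{Organization}
Section \ref{sec:results} contains the statements and Section \ref{sec:open} some questions. Section \ref{sec:decomp} sets up the Skorokhod decomposition. Section \ref{sec:layer} treats the boundary layer, and Section \ref{sec:limit} identifies limit points up to absorption. Section \ref{sec:proofs} derives the main theorems from Proposition \ref{prop:tame}, which is proved in Section \ref{sec:tame}.

\section{Statement of main results}\label{sec:results}

We consider networks indexed by $n$ under the following assumptions.
\begin{enumerate}
\item[(A1)] The substochastic matrix $P=(p_{ij})$ has spectral radius less than one, and $p_{ii}=0$.
\item[(A2)] Service times at $i$ are $s_{ik}/\mu_i^n$, $k\ge1$. Stations $j$ in a fixed set $\cE$ have external interarrival times $u_{jk}/\lambda_j^n$, and $\lambda_j^n=0$ for $j\notin\cE$. The sequences $(s_{ik})_k$ and $(u_{jk})_k$ are i.i.d., with laws that do not depend on $n$. These laws have densities, mean one, and finite variances $c_i^2$ and $c_{0j}^2$. The $s_{ik}$ have unbounded support. All sequences and routing decisions are independent.
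\item[(A3)] The capacities satisfy $b_i^n/n\to b_i\in(0,\infty)$. Moreover $\mu_i^n\to\mu_i>0$, $\lambda^n\to\lambda$ with $\lambda_j>0$ on $\cE$, and $\theta^n:=n(\lambda^n+P^\top\mu^n-\mu^n)\to\theta$.
\end{enumerate}
A \emph{state} $\xi$ consists of the queue length vector $Z$, the ordered lists of blocked servers, and the residual service and interarrival times. We write $\|\xi\|$ for the largest residual time. Initial residuals are positive and distinct, so almost surely no two arrivals or service completions coincide. The time to deadlock is $\Delta$. We write $Z^n,\Delta^n$ when the index matters. Let $|\cdot|$ be the maximum norm, let $p_i=(p_{ij})_j$ as a column vector, and put
\[
v_i=e_i-p_i .
\]
Thus $v_i$ is the mean effect on $Z$ of one forgone service at $i$.

\subsection{Microscopic behavior at a full buffer}
Fix $j$, and call $\cU_j=\{i:p_{ij}>0\}$ its set of \emph{sources}. While no station is empty and no other station is full, station $j$ evolves as follows.

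\begin{definition}[Boundary layer]\label{def:layer}
Let $H\ge0$ be the number of free places at $j$. Server $j$ always works. Source $i$ offers a customer to $j$ after each of a sequence of i.i.d.\ \emph{gaps}. A gap is a geometric sum of service times, with mean $1/\beta_i$, where $\beta_i=\mu_i^np_{ij}$.

If $H>0$, an offer or external arrival lowers $H$ by one, and the next gap or interarrival time starts. If $H=0$, an external arrival is lost, while an offering source joins the end of the blocked list. When server $j$ completes a service, the first blocked source is released and starts a new gap. If no source is blocked, $H$ increases by one instead.
\end{definition}

Let $L_0(t)$ count the external arrivals lost by time $t$. Let $L_i(t)$ be $\beta_i$ times the time that source $i$ has spent blocked. The total lost input is $L=\sum_{i\in\cU_j\cup\{0\}}L_i$. In the layer we also allow $n=\infty$, meaning that the rates take their limiting values.

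\begin{theorem}[Shares of lost input]\label{thm:layer}
There is a probability vector $(\pi_{ij})_{i\in\cU_j\cup\{0\}}$ such that, for $n=\infty$ and every initial state, $L_i(t)/L(t)\to\pi_{ij}$ in probability as $t\to\infty$.
\end{theorem}

\begin{proposition}[Formulas for the shares]\label{prop:formulas}
\textup{(i)} Suppose all times are exponential, and let $q_i=\mu_ip_{ij}/\mu_j$. Then
\[
\pi_{ij}=q_i\sum_{A\subseteq\cU_j,\ A\ni i}|A|!\prod_{l\in A}q_l,\qquad
\pi_{0j}=\frac{\lambda_j}{\mu_j}\sum_{A\subseteq\cU_j}|A|!\prod_{l\in A}q_l .
\]
\textup{(ii)} Suppose $\mu_j=1$, station $j$ has Poisson arrivals of rate $\lambda_j\in(0,1)$, and it has a single source, whose service times are exponential. With $\phi=\E e^{-(1-\lambda_j)s_{j1}}$,
\[
\pi_{0j}=\lambda_j\Big(1+\frac{2(\phi-\lambda_j)}{(1-\lambda_j)(1+c_j^2)\phi}\Big).
\]
In particular, the shares are not determined by $P$, the means and the variances.
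\end{proposition}

\subsection{Diffusive scaling limit}
Let $S=\prod_i[0,b_i]$, with faces $i^-=\{z_i=0\}$ and $i^+=\{z_i=b_i\}$. Put
\[
D=\{z\in S:\ z_j=b_j\text{ for all $j$ in some cycle}\}.
\]
The reflection directions and the covariance matrix are
\begin{gather}
\gamma_{i^-}=v_i,\qquad \gamma_{j^+}=\sum_{i\in\cU_j}\frac{\pi_{ij}}{p_{ij}}\,v_i-\pi_{0j}e_j,\label{eq:gamma}\\
\Gamma=\sum_{j\in\cE}\lambda_jc_{0j}^2e_je_j^\top+\sum_i\mu_i\big(c_i^2v_iv_i^\top+\operatorname{diag}(p_i)-p_ip_i^\top\big).\label{eq:Gamma}
\end{gather}
The $v_i$ form a basis and $c_i>0$, so $\Gamma$ is positive definite.

\begin{definition}[SRBM up to absorption]\label{def:srbm}
Let $z\in S\setminus D$. Let $\cX$ be a Brownian motion from $0$ for some filtration, with drift $\theta$ and covariance $\Gamma$. An adapted process $\cZ$ with lifetime
\[
\tau=\lim_{\delta\downarrow0}\inf\{t:\operatorname{dist}(\cZ(t),D)\le\delta\}
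\]
is an \emph{SRBM up to absorption} if
\[
\cZ(t)=z+\cX(t)+\sum_f\gamma_f\cY_f(t)\in S\qquad(t<\tau),
\]
where each $\cY_f$ is adapted, continuous and nondecreasing, starts at $0$, and grows only when $\cZ$ is on the face $f$.
\end{definition}

This process exists and is unique in law (Lemma \ref{lem:unique}).

\begin{theorem}[Heavy traffic limit with blocking]\label{thm:main}
Assume \textup{(A1)--(A3)}. Suppose that $Z^n(0)/n\to z\in S\setminus D$ and that the initial residual times are $o(n)$. Then $\cZ(\tau):=\cZ(\tau-)\in D$ exists almost surely on $\{\tau<\infty\}$, and
\[
\Big(\big(n^{-1}Z^n(n^2t\wedge\Delta^n)\big)_{t\ge0},\ n^{-2}\Delta^n\Big)\ \Rightarrow\ \Big(\big(\cZ(t\wedge\tau)\big)_{t\ge0},\ \tau\Big)
\]
in the product of Skorokhod space and $[0,\infty]$.
\end{theorem}

If there is no cycle, then $D=\emptyset$ and the limit is an ordinary SRBM in $S$. This covers all feedforward networks, with arbitrary splits and merges.

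\begin{remark}[Failure of the $\mathcal S$-condition]
Take four exponential stations with $p_{12}=p_{21}=3/4$, $p_{31}=p_{42}=1$, $\mu_1=\mu_2=1$, and $\mu_3=\mu_4=\lambda_3=\lambda_4=1/4$. Proposition \ref{prop:formulas} gives $\pi_{12}=\pi_{21}=27/32$. The first two coordinates of $\gamma_{1^+}$ and $\gamma_{2^+}$ are $(-1,9/8)$ and $(9/8,-1)$. Both directions increase $z_1+z_2$. So even after averaging, no positive combination points into $S$ along $1^+\cap2^+$.
\end{remark}

\subsection{The time to deadlock}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
In the setting of Theorem \ref{thm:main}, exactly one of the following holds.
\begin{enumerate}
\item[(i)] For every $z\in S\setminus D$, $\tau=\infty$ almost surely, and $\Delta^n/n^2\to\infty$ in probability.
\item[(ii)] For every $z\in S\setminus D$, $\E\Delta^n/n^2\to\E_z\tau\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Two stations that feed each other]\label{cor:two}
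Suppose $p_{ij}p_{ji}>0$. Then case \textup{(ii)} holds if
\begin{equation}\label{eq:chi}
\chi:=2\Gamma_{ij}+\Gamma_{ii}(\gamma_{i^+})_j+\Gamma_{jj}(\gamma_{j^+})_i>0 .
\end{equation}
For $d=2$ this condition is also necessary. For $d=2$ and exponential times, it is \eqref{eq:criterion}.
\end{corollary}

\section{Conjectures and open problems}\label{sec:open}

\subsection{Slow deadlock}
We do not determine the order of $\Delta^n$ in case (i). For two exponential stations we conjecture that it is $n^{2-\alpha+o(1)}$, where $\alpha\le0$ is the Varadhan--Williams parameter \cite{VW} of the full corner. Heavy tails should change this, since one very long service can fill a cycle.

\subsection{Other laws and other blocking rules}
Densities and unbounded service times are used to make the boundary layer forget its initial state, and to make deadlock reachable. What happens for lattice or bounded laws? One may also resolve each deadlock by exchanging the blocked customers. What is the limit after time $\tau$ in that model?

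\section{The Skorokhod decomposition}\label{sec:decomp}

From now on all processes are frozen at $\Delta$. Constants $c,C>0$ may change from line to line. They do not depend on $n$, on the scale $r$, or on the initial state.

\subsection{Local networks and scaling sequences}
Let $w_f$ be the distance to the face $f$. In the network, $w_{i^-}=Z_i$ and $w_{i^+}=b_i^n-Z_i$. A \emph{type} is a set $I$ of faces with at most one face of each station. The type of a point is the set of faces on which it lies. A type is \emph{cyclic} if $\{j:j^+\in I\}$ contains a cycle. Thus $D$ is the set of points of cyclic type.

The \emph{$I$-network} keeps only the constraints in $I$: server $i$ never idles unless $i^-\in I$, and station $i$ is never full unless $i^+\in I$. A network agrees with the $I$-network until it touches a face outside $I$. For the $I$-network we write $w=(w_f)_{f\in I}$. We shift $Z$ so that the faces pass through the origin and the unconstrained coordinates start at $0$. Its state space is then a cone $S_I\cong\R_+^I\times\R^{d-|I|}$. Definition \ref{def:srbm} makes sense in $S_I$, with any drift.

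A \emph{scaling sequence} is a sequence of $I$-networks, for a fixed $I$, together with scales $r$ and initial states $\xi$ such that
\[
r\to\infty,\qquad r\le n,\qquad r/n\to\kappa\in[0,1],\qquad \|\xi\|=o(r).
\]
We use the same term for boundary layers, and for the original networks with $r=n$. Write $\hat F(t)=F(r^2t)/r$. A statement proved along all scaling sequences extends, by conditioning, to random initial states with $\|\xi\|/r\to0$ in probability. We use this together with the strong Markov property.

\subsection{The decomposition}
We use three families of \emph{pushes} $y_a$. Each has a direction $g_a$ and a face $f(a)$, and grows only when $w_{f(a)}=0$:
\[
\begin{array}{l|c|c}
y_a&g_a&f(a)\\\hline
y_i=\mu_i^n\times(\text{idle time of }i)&v_i&i^-\\
y_{ij}=\mu_i^n\times(\text{time $i$ is blocked by }j),\quad i\in\cU_j&v_i&j^+\\
y_{0j}=\text{number of arrivals lost at }j&-e_j&j^+
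\end{array}
\]
Let $Y=\sum_ay_a$, and define $X$ by
\begin{equation}\label{eq:decomp}
Z(t)=Z(0)+X(t)+\sum_ag_ay_a(t).
\end{equation}
A \emph{clock} is a server or an arrival stream. A \emph{draw} is the sampling of its next service or interarrival time, made when that time begins. Let $G(t)$ be the longest time drawn in $[0,t]$. The state at time $t$ satisfies $\|\xi(t)\|\le\max(\|\xi\|-t,G(t))$.

\begin{lemma}\label{lem:basic}
The following hold for the original networks and for all $I$-networks.
\begin{enumerate}
\item[(a)] For a stopping time $\sigma$, the number of draws up to $\sigma$, the push $Y(\sigma)$, and $\sup_{t\le\sigma}|Z(t)-Z(0)|$ have means at most $C(1+\E\sigma)$.
\item[(b)] $\E G(t)^2=o(t)$ as $t\to\infty$, uniformly in $n$ and $\xi$.
\item[(c)] There are a constant $M_0$ and a stopping time of mean at most $2\|\xi\|$ at which the network is deadlocked or all residuals are at most $M_0$.
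\item[(d)] $\E\sup_{t\le r^2}|X(t)|\le Cr$ whenever $1+\|\xi\|\le r\le n$.
\item[(e)] Along a scaling sequence, $\hat X$ is C-tight. Suppose also that $\hat y$, stopped at stopping times $\sigma\le\Delta$, is C-tight. Let $(\cX,y,\zeta)$ be a limit point of the stopped processes and of $\sigma/r^2\in[0,\infty]$. Then $\cX$ is a Brownian motion with drift $\kappa\theta$ and covariance $\Gamma$, stopped at $\zeta$, for the filtration generated by $(\cX(t),y(t),t\wedge\zeta)$.
\end{enumerate}
\end{lemma}

We call a state \emph{clean} if it is not deadlocked and $\|\xi\|\le M_0$. Running until the stopping time in (c) is called \emph{cleaning}.

\begin{proof}
(a) The times drawn by one clock up to $\sigma$, each truncated at $1$, sum to at most $\sigma+1$. Apply Wald's identity. Each arrival or completion changes each $Z_i$ by at most one.

(b) For any $A$, $G(t)^2$ is at most $A^2$ plus the sum of the squares of the drawn times that exceed $A$. Use (a), Wald's identity and the finite variances.

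(c) Choose $M_0$ with $\E G(t)\le t/2$ for $t\ge M_0$. If $\|\xi\|>M_0$, run for time $\|\xi\|$, and repeat. Each repetition at least halves the expected largest residual.

(d), (e) Let $N_{0j}(t)$ and $N_i(t)$ count the draws of stream $j$ and server $i$. Let $N_i'(t)$ count the completions at $i$, and let $\varphi_{ik}\in\{0,e_1,\dots,e_d\}$ be the routing decisions. The process
\[
\cM(t)=\sum_{j\in\cE}e_j\sum_{k\le N_{0j}(t)}(1-u_{jk})+\sum_iv_i\sum_{k\le N_i(t)}(s_{ik}-1)+\sum_i\sum_{k\le N_i'(t)}(\varphi_{ik}-p_i)
\]
is a martingale. Up to residuals, the times drawn by a server sum to its working time, and those drawn by a stream sum to $t\wedge\Delta$. At most $d$ customers have been routed without having moved. Since $\sum_i\mu_i^nv_i=\mu^n-P^\top\mu^n$, this gives
\[
X(t)=\cM(t)+\theta^n(t\wedge\Delta)/n+O(1+\|\xi\|+G(t)).
\]
Doob's inequality, (a) and (b) now give (d).

Each sum in $\cM$ is a centered random walk evaluated at a counting process. After rescaling, the counting processes are asymptotically Lipschitz by the law of large numbers. Donsker's theorem gives C-tightness. The stopped martingales are bounded in $L^2$, so the limit is a martingale for the stated filtration. Their quadratic variations converge with them \cite[Section VI.6]{JS}. On a bounded rescaled interval before $\sigma$, tightness of $\hat Y$ means that each server works for all but $O(r)$ time. Hence the limiting quadratic variation is $\Gamma(t\wedge\zeta)$, and L\'evy's theorem applies.
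\end{proof}

\subsection{Acyclic corners}
At an acyclic corner the directions $g_a$ satisfy the weak $\mathcal S$-condition of \cite{KKLL}.

\begin{lemma}\label{lem:weights}
Let $I$ be acyclic, $E=\{i:i^-\in I\}$ and $F=\{j:j^+\in I\}$. There is $h\in\R^d$, positive on $E$, negative on $F$ and zero elsewhere, such that $h\cdot g_a>0$ whenever $f(a)\in I$.
\end{lemma}

\begin{proof}
Let $h'$ equal $(\mathrm{Id}-P_E)^{-1}\mathbf 1$ on $E$ and zero elsewhere, where $P_E$ is the principal submatrix. Then $h'\cdot v_i=1$ for $i\in E$. Since $F$ contains no cycle, there is $h''$, positive on $F$ and zero elsewhere, with $h_i''<p_{ij}h_j''$ for every edge $(i,j)$ inside $F$. The quantity $-h''\cdot v_i=\sum_kp_{ik}h_k''-h_i''$ is nonnegative for $i\notin F$. It is positive for every $i$ that has a successor in $F$. So $h=\eps h'-h''$ works for small $\eps>0$.
\end{proof}

Up to an additive constant, $h\cdot z$ is a linear combination of the $w_f$, $f\in I$, with positive coefficients.

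\begin{lemma}[Oscillation inequality]\label{lem:osc}
Suppose that on $(t_1,t_2]$ only pushes with faces in an acyclic type $I$ grow. Let $\omega$ be one plus the oscillation of $X$ on $[t_1,t_2]$. Then $Y$ and $Z$ have oscillation at most $C\omega$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Use induction on $|I|$, the empty type being trivial. Let $C_1$ work for all proper subsets of $I$. Let $s$ be the first time in $[t_1,t_2]$ at which $w_f>C_1\omega$ for some $f\in I$, or $s=t_2$ if there is none.

If $s>t_1$, then $w_f\le C_1\omega+1$ on $[t_1,s]$ for all $f\in I$. Taking the inner product of \eqref{eq:decomp} with $h$ gives $Y(s)-Y(t_1)\le C\omega$. After $s$, the induction hypothesis for $I\setminus\{f\}$ applies until $w_f$ reaches $0$. It shows that $w_f$ cannot reach $0$, so it applies on all of $[s,t_2]$. The bound for $Z$ follows from \eqref{eq:decomp}.
\end{proof}

\section{The boundary layer}\label{sec:layer}

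Fix $j$. The clocks of the layer are server $j$, the sources, which draw gaps, and the external stream. Put $\beta_0=\lambda_j^n$. The bound on the number of draws in Lemma \ref{lem:basic}(a), and part (b), hold for these clocks with the same proofs.

\subsection{Averaging on the diffusive scale}

\begin{proposition}\label{prop:avg}
There is a probability vector $(\pi_{ij})_i$ such that, along every scaling sequence of layers and for every $T$,
\[
\E\,\big|L_i(Tr^2)-\pi_{ij}L(Tr^2)\big|=o(r).
\]
No assumption is made on $H(0)$.
\end{proposition}

\begin{proof}
We may assume $\cU_j=\{1,\dots,m\}$ with $m\ge1$. Write $t=Tr^2$, and let constants depend on $T$. A \emph{contact} is a completion at server $j$ just before which $H=0$. The \emph{full period} of a contact is the final part of that service, during which $H=0$. The $L_i$ grow only in full periods. Let $N(\cdot)$ count the contacts, and let $N=N(t)$.

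\smallskip
\emph{Step 1. An occupation bound.} Let $R_*$ be the residual of server $j$. Let $R_i$, $0\le i\le m$, be the other residuals, taken to be zero for a blocked source or an absent stream. Put $W=H-\mu_j^nR_*+\sum_i\beta_iR_i$. We have $\sum_i\beta_i-\mu_j^n=\theta_j^n/n$, read as $0$ for $n=\infty$. Inspecting each transition gives
\begin{equation}\label{eq:W}
W(u)=W(0)+L(u)-\theta_j^nu/n+\cM'(u).
\end{equation}
Here the martingale $\cM'$ jumps by $1-\mu_j^n\ell$ when server $j$ draws a time $\ell$, and by $\beta_i\ell-1$ when clock $i$ does. Simultaneous draws are processed in a fixed order. We write $W^-$ for the value of $W$ just before the increment of a given draw.

At the last time in $[0,t]$ at which $L$ grows, $W\le C(1+\|\xi\|+G(t))$. Also $W(0)\ge-C\|\xi\|$ and $t/n\le Tr$. So \eqref{eq:W} and Doob's inequality give $\E L(t)\le Cr$, and then $\E|W(t)-W(0)|\le Cr$.

Fix $x\in\R$ and apply the convex $1$-Lipschitz function $\sqrt{1+(\cdot-x)^2}$ to \eqref{eq:W}. Each draw contributes a nonnegative conditional mean, which is at least $c$ if $|W^--x|\le1$. The other terms contribute $O(r)$ in mean. Hence
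\begin{equation}\label{eq:green}
\sup_x\ \E\,\#\{\text{draws in }[0,t]\text{ with }|W^--x|\le1\}\le Cr .
\end{equation}

\smallskip
\emph{Step 2. Long draws are negligible.} Call a time $u\le t$ in a full period \emph{$M$-bad} if $u\le\|\xi\|$, or if some clock running just before $u$ was drawn with length greater than $M$. We claim that
\begin{equation}\label{eq:bad}
\E\int\mathbf 1\{u\text{ is $M$-bad}\}\,d(L(u)+N(u))\le\eps(M)r+o(r),
\end{equation}
where $\eps(0)<\infty$ and $\eps(M)\to0$ as $M\to\infty$.

The times $u\le\|\xi\|$ contribute $O(1+\|\xi\|)=o(r)$. For any other bad time $u$, let $(s,s+\ell]$ be the longest drawn interval containing it. Every other interval in progress or starting at $s$ either ends before $u$ or contains $u$. So all residuals at time $s$ are at most $\ell$.

Let $V$ be the sum, over the clocks, of two plus the number of their subsequent drawn times that fit consecutively into a length $\ell$. Then $V$ bounds the number of events in $[s,s+\ell]$. The pair $(\ell,V)$ attached to a draw is independent of the past before that draw, and $\E[V^2\mid\ell]\le C(1+\ell)^2$. Since $H$ vanishes at or just before $u$, we have $H(s-)\le V$. Hence the draw at $s$ has $|W^-|\le C(1+\ell+V)$. The interval $(s,s+\ell]$ contributes at most $C(\ell+V)$ to the integral.

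So a draw with $W^-=x$ contributes, in conditional mean, at most
\[
\Psi(x)=C\,\E\big[(\ell+V);\ \ell>M,\ |x|\le C(1+\ell+V)\big].
\]
This function is nonincreasing in $|x|$. By \eqref{eq:green}, the total for each clock is at most
\[
Cr\sum_{x=0}^\infty\Psi(x)\le Cr\,\E[(1+\ell)^2;\ell>M].
\]
The finite variances give \eqref{eq:bad}. All contacts are $0$-bad, so also $\E N\le Cr$.

\smallskip
\emph{Step 3. The chain of contacts.} Let $x_k$ be the state just before the $k$th contact. Let $Q_n$ be the transition kernel of this chain, which may be defective, and let $Q=Q_\infty$. Let $\Xi_M$ be the set of such states with all residuals at most $M$.

While $H>0$, it evolves as a difference of independent renewal counts, with zero drift if $n=\infty$. By the functional central limit theorem, for $n=\infty$ the number of draws before the next contact is tight, uniformly over $\Xi_M$. In particular $Q$ is stochastic. The laws of the draws are dilations of fixed densities, so they converge in total variation as $n\to\infty$. We can therefore couple the paths up to the next contact to agree with probability tending to one, uniformly over $\Xi_M$. Thus $Q_n(x,\cdot)\to Q(x,\cdot)$ in total variation, uniformly on $\Xi_M$.

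Next we show that, for some $c_M>0$,
\begin{equation}\label{eq:overlap}
Q^{m+1}(x,\cdot)\wedge Q^{m+1}(x',\cdot)\text{ has mass at least }c_M\qquad(x,x'\in\Xi_M).
\end{equation}
Fix $C_0$ such that each draw is at most $C_0$ with positive probability. Choose bounded intervals $J_1<\dots<J_m$, at distance more than $mC_0$ from $0$ and from each other, with $J_i$ charged by the gap law of source $i$. Starting from $x$, impose three conditions.
\begin{enumerate}
\item The first service is longer than $M+C_0$, and any gap drawn before it ends is at most $C_0$. Then all sources are blocked when it ends.
\item The next $m-1$ services are at most $C_0$, and the gap that source $i$ draws on its release lies in $J_i$.
\item The following service is longer than a constant $A>\sup J_m$.
\end{enumerate}
Assign a separate variable in advance to each of these draws, with one gap per source in (1). The conditions then define an event of positive probability that does not depend on $x$ and is independent of the external stream.

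On this event the blocked list after $m+1$ steps is $(1,\dots,m)$. The only other component of the state is the external residual, if there is one. It is observed at an independent time exceeding $A$. For a renewal process with a density and finite mean, the residual converges in total variation to its stationary law \cite[Section VII.1]{As}. The convergence is uniform over initial delays at most $M$. Taking $A$ large gives \eqref{eq:overlap}.

\smallskip
\emph{Step 4. A law of large numbers.} We claim there is a probability measure $\nu$, the same for all scaling sequences and all $T$, such that for every bounded measurable $F$,
\begin{equation}\label{eq:lln}
\E\Big|\sum_{k\le N}\big(F(x_k)-\nu(F)\big)\Big|=o(r).
\end{equation}
For an arbitrary sequence of events $B$, consider the measures $\nu_B=r^{-1}\E[\mathbf 1_B\sum_{k\le N}\delta_{x_k}]$. By Step 2 their masses are bounded, and $\nu_B(\Xi_M^c)\le\eps(M)+o(1)$.

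Let $|F|\le1$, and put $F(x_{k+1})=0$ if there is no further contact. The sum $\sum_{k\le N}(F(x_{k+1})-Q_nF(x_k))$ is a stopped martingale with $L^2$ norm $O(\sqrt r)$, uniformly in $F$. So $\|\nu_BQ_n-\nu_B\|\to0$ in total variation. By Step 3, also $\|\nu_BQ-\nu_B\|\to0$.

Take two such sequences with masses bounded below, normalize them to mass one, and let $\varrho$ be their difference. Then $\|\varrho Q^{m+1}\|=\|\varrho\|-o(1)$. The positive and negative parts of $\varrho$ each give mass at least $\|\varrho\|/2-C\eps(M)-o(1)$ to $\Xi_M$. By \eqref{eq:overlap},
\[
\|\varrho Q^{m+1}\|\le\|\varrho\|-c_M\big(\|\varrho\|-2C\eps(M)-o(1)\big).
\]
As $M$ is arbitrary, $\|\varrho\|\to0$. Applying this to pairs of subsequences shows that all such normalized sequences are Cauchy, with a common limit $\nu$. If there are no such sequences, choose any $\nu$. In every case $\nu_B(F-\nu(F))\to0$. Take for $B$ the event that the sum in \eqref{eq:lln} is positive, and then its complement. This proves \eqref{eq:lln}.

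\smallskip
\emph{Step 5. Conclusion.} Fix $M$. Let $\Lambda_k$ be the increment of the vector $(L_i)_i$ during the first $M$ time units of the full period of contact $k+1$, or zero if there is no such contact. Its conditional second moment given $x_k$ is bounded by a constant depending on $M$. By the coupling in Step 3, its conditional mean converges to a bounded function $F_M(x_k)$, uniformly on each $\Xi_{M'}$. A martingale estimate, \eqref{eq:bad} and \eqref{eq:lln} give
\[
\E\Big|\sum_{k\le N}\Lambda_k-N\nu(F_M)\Big|=o(r).
\]
Every time beyond the first $M$ units of a full period is $M$-bad. The first $M$ units of the first and last periods contribute $O(\sqrt r)$ in mean, since $\E\sum_{k\le N}|\Lambda_k|^2=O(r)$. Therefore
\[
\E\big|(L_i(t))_i-N\nu(F_M)\big|\le\eps(M)r+o(r).
\]
Choose a probability vector $\pi^M$ of which $\nu(F_M)$ is a multiple. Then $\E|L_i(t)-\pi_i^ML(t)|\le C\eps(M)r+o(r)$. Since $\E L(t)\le Cr$, any limit point of $\pi^M$ as $M\to\infty$ has the required property.
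\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:layer}}]
Take $n=\infty$ and $r=\sqrt t$. By Step 1 the blocked times are $O(r)$, so $\cM'(r^2\cdot)/r$ converges to a nondegenerate Brownian motion. Since $H\ge0$, \eqref{eq:W} gives
\[
L(t)\ge-\min_{u\le t}\cM'(u)-|W(0)|-C(\|\xi\|+G(t)).
\]
Thus $L(t)/r$ is bounded away from zero in probability. Apply Proposition \ref{prop:avg}.
\end{proof}

\subsection{Computing the shares}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:formulas}}]
(i) The value of $H$ and the blocked list form a recurrent Markov chain. Give weight $1$ to each state with an empty list, and weight $q_{i_1}\cdots q_{i_k}$ to the list $(i_1,\dots,i_k)$. Product weights of this kind are familiar from longest-idle-server systems \cite{AW}.

A nonempty list is left at rate $\mu_j+\sum\beta_i$, the sum being over unblocked sources. It is entered from $(i_1,\dots,i_{k-1})$ at rate $\beta_{i_k}$, and from each $(i,i_1,\dots,i_k)$ at rate $\mu_j$. As $\beta_i=\mu_jq_i$, these flows balance. The other states balance because $\mu_j=\lambda_j+\sum_{i\in\cU_j}\beta_i$.

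By the ratio ergodic theorem, the shares are proportional to the displayed expressions. Let $\Sigma=\sum_A|A|!\prod_{l\in A}q_l$. Those expressions sum to
\[
\sum_A|A|!\Big(1-\sum_{i\notin A}q_i\Big)\prod_{l\in A}q_l=\Sigma-(\Sigma-1)=1 .
\]

(ii) Write $\beta=1-\lambda_j$ and $s=s_{j1}$. The value of $H$ just after a contact is a Markov chain on $\{0,1\}$. From $0$, the next full period has the law of $s$. From $1$, it is the first ascending ladder height $s^*$ of a centered walk with increments $s-\mathrm{Exp}(1)$. This has density $\P(s>x)$ \cite[Chapter XII]{Fe}.

The next state is $0$ exactly when the source makes an offer during the full period. So the transitions $0\to1$ and $1\to0$ have probabilities $\phi$ and $1-\E e^{-\beta s^*}=(\phi-\lambda_j)/\beta$. The stationary weights of $(0,1)$ are $(p,1)$, where $p=(\phi-\lambda_j)/(\beta\phi)$. With these weights, the mean full period is $\ell=p+\E s^*$. The mean increment of $L_0$ is $\lambda_j\ell$, and that of the source is $\beta\ell-p$. Their sum is $\E s^*=(1+c_j^2)/2$, which gives the formula.

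Finally, the formula is strictly increasing in $\phi$. Perturb the exponential density by a small bounded function of compact support, orthogonal to $1,x,x^2$ but not to $e^{-\beta x}$. This changes $\phi$ and preserves two moments.
\end{proof}

\section{Limit points before absorption}\label{sec:limit}

\begin{lemma}\label{lem:unique}
In $S$ or $S_I$, with any drift and any starting point outside $D$, the SRBM up to absorption exists, is unique in law, and is strong Markov. A solution given only up to an earlier stopping time can be continued to one.
\end{lemma}

\begin{proof}
We use the following result of Dai and Williams \cite[Theorem 1.3]{DW}. In a simple convex polyhedron, suppose that at each boundary point some positive combination of the inward normals has positive inner product with all reflection directions at that point. Then the SRBM exists, is unique in law, and is strong Markov. Each $\gamma_f$ is a nonzero nonnegative combination of the $g_a$ with $f(a)=f$. So by Lemma \ref{lem:weights}, the result applies to $S_J$ for every acyclic $J$.

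Fix a small $\delta>0$. At a point at distance more than $\delta$ from $D$, the faces within distance $\delta$ form an acyclic type $J$. Run the SRBM in the corresponding translate of $S_J$ until it has moved by $\delta/2$. Repeat until the distance to $D$ reaches $\delta$. The oscillation inequality \cite[Lemma 4.3]{DW} bounds the durations below in probability, so they do not accumulate.

Conversely, each such piece of any solution can be continued independently to an SRBM in $S_J$. So the law of a solution is determined piece by piece. The laws for different $\delta$ are consistent, and we let $\delta\downarrow0$. The strong Markov property follows from uniqueness, and the last assertion follows by concatenation.
\end{proof}

\begin{lemma}\label{lem:limit}
Take a scaling sequence with $\hat Z(0)\to x$ and stopping times $\sigma\le\Delta$. Suppose the stopped processes are C-tight, and let $(\cZ,\cX,y,\zeta)$ be a limit point as in Lemma \ref{lem:basic}\textup{(e)}. Then $\cZ$ spends zero Lebesgue time on the faces before $\zeta$. If $x\notin D$, then up to $\zeta$ and the hitting time of $D$, the process $\cZ$ satisfies Definition \ref{def:srbm} with drift $\kappa\theta$.
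\end{lemma}

\begin{proof}
In the limit, $\cZ=x+\cX+\sum_ag_ay_a$, and $y_a$ grows only on the face $f(a)$. The first assertion follows from the occupation time formula, as $\Gamma_{ii}>0$.

\smallskip
\emph{No pushing on acyclic edges.} Let $J$ be acyclic with $|J|\ge2$, and let $w_J=(w_f(\cZ))_{f\in J}$. Its martingale part has a nondegenerate covariance $\Gamma_J$. The function $F_\eps(w)=(\eps+\sum_fw_f^2)^{1/2}$ has gradient of Euclidean norm at most one. Since $|J|\ge2$, it also satisfies $\operatorname{tr}(\Gamma_J\nabla^2F_\eps)\ge c/F_\eps$. In It\^o's formula for $F_\eps(w_J)$, all terms other than the second-order one are bounded in probability as $\eps\downarrow0$. Hence
\[
\int_0^{t\wedge\zeta}\frac{ds}{|w_J(s)|}<\infty\quad\text{almost surely.}
\]
Take $h$ from Lemma \ref{lem:weights} for $J$. Let $U=h\cdot\cZ+\text{const}$ be the corresponding positive combination of the $w_f$. It is comparable to $|w_J|$. Its local time at $0$ is therefore at most
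\[
C\lim_{\eps\downarrow0}\int_0^{t\wedge\zeta}\mathbf 1\{U<\eps\}\,\frac{ds}{U}=0 .
\]
As $U\ge0$, Tanaka's formula gives $\int_0^t\mathbf 1\{U=0\}\,dU=0$ for all $t$. The term $h\cdot d\cX$ does not contribute. So the signed measure $\mathbf 1\{U=0\}\sum_a(h\cdot g_a)\,dy_a$ is zero. Restrict it to the times at which $\cZ$ has type exactly $J$. There only pushes with $f(a)\in J$ grow, and for them $h\cdot g_a>0$. Thus no $dy_a$ charges these times.

\smallskip
\emph{Directions on the faces.} Before $D$ is hit, each $dy_a$ is now carried by the times at which $\cZ$ lies on $f(a)$ and on no other face. For the face $j^+$, cover the times of this kind in $(0,\zeta)$ by rational intervals $[s,t]$ on which $\cZ$ avoids all other faces. On $[sr^2,tr^2]$ the network then agrees with the boundary layer at $j$ started at time $sr^2$. The initial residual of a source is its residual service time plus a geometric sum of further service times. So all initial residuals are $o(r)$ in probability.

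Put $\cY_{j^+}=y_{0j}+\sum_ip_{ij}y_{ij}$ and $\cY_{i^-}=y_i$. Proposition \ref{prop:avg} gives
\[
p_{ij}\,dy_{ij}=\pi_{ij}\,d\cY_{j^+},\qquad dy_{0j}=\pi_{0j}\,d\cY_{j^+}.
\]
By \eqref{eq:gamma}, $\sum_ag_ay_a=\sum_f\gamma_f\cY_f$.
\end{proof}

\section{Proof of the diffusive scaling limit}\label{sec:proofs}

\subsection{Reduction to a property of corners}
It remains to control the network near $D$. From here on, $\P^I_x$ is the law of the \emph{driftless} SRBM up to absorption in $S_I$.

\begin{definition}
A cyclic type $I$ is \emph{avoided} if $\sup_{t<\tau}|w(t)|=\infty$ holds $\P^I_x$-almost surely for all $x\notin D$. It is \emph{absorbing} if for each $\eps>0$ there is $\delta>0$ such that
\[
\limsup\P(\Delta>\eps r^2)\le\eps
\]
along every scaling sequence of $I$-networks with $|w(0)|\le\delta r$.

A type $I$ is \emph{tame} if it is acyclic, avoided or absorbing, and in addition the $I$-network satisfies, for some $C$,
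\begin{equation}\label{eq:T}
\E Y(r^2)\le Cr\qquad\text{whenever }1+\|\xi\|\le r\le n/C .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:tame}
Every type is tame.
\end{proposition}

We prove this in Section \ref{sec:tame}. The next lemma does not rely on it, and is also used in its proof.

\begin{lemma}[Localization]\label{lem:local}
Take a scaling sequence with $\hat Z(0)\to x$, a number $\delta>0$, and stopping times $\sigma\le\Delta$. Suppose that every set of faces that are simultaneously within distance $\delta r$ of $Z$ before $\sigma$ is a tame type. Then the processes stopped at $\sigma$ are C-tight. If $x\notin D$, then $\zeta\le\tau$ almost surely in every limit point, where $\tau$ is the hitting time of $D$.
\end{lemma}

\begin{proof}
Fix $\eta<\delta$ and a small $t>0$. At a stopping time before $\sigma$, let $J$ be the set of faces within distance $\delta r$, and suppose $1+\|\xi\|\le\sqrt t\,r$. By \eqref{eq:T} and Lemma \ref{lem:basic}(d), the push and the maximal displacement of the $J$-network over time $tr^2$ have means at most $C\sqrt t\,r$. The two networks agree while the displacement is below $\delta r$. So the conditional probability that $\hat Y$ grows by $\eta$ in the next $t$ units of rescaled time is at most $C\sqrt t/\eta$.

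By Lemma \ref{lem:basic}(b), the condition on $\|\xi\|$ holds throughout any bounded rescaled interval with probability tending to one. Applying the estimate at the successive times at which $\hat Y$ has grown by $\eta$ shows that the stopped $\hat Y$ is tight at each fixed time. The estimate also gives Aldous's criterion. Jumps are $O(1/r)$, so C-tightness follows.

Now let $x\notin D$. Suppose that with positive probability $\tau<\zeta$ and $\cZ(\tau)$ has a given type $J$. Then $J$ is cyclic and tame.

Suppose $J$ is avoided. For some rational $s$, with positive probability $s<\tau<\zeta$ and $\cZ$ meets only faces of $J$ on $[s,\tau]$. By Lemmas \ref{lem:unique} and \ref{lem:limit}, the SRBM in $S_J$ with drift $\kappa\theta$ then has a finite lifetime and a bounded path with positive probability. By Girsanov's theorem the same holds without drift. This is a contradiction.

Suppose $J$ is absorbing. Choose $\eps>0$ such that the following event has probability greater than $\eps$:
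\[
\eps<\tau<1/\eps,\quad \cZ(\tau)\text{ has type }J,\quad \zeta>\tau+2\eps,\quad \cZ\text{ meets only faces of $J$ on }[\tau-\eps,\tau+2\eps].
\]
We have $|w_J|>0$ before $\tau$. So for small $\delta'$, we may add the condition $|w_J|>2\delta'$ on $[0,\tau-\eps]$ and keep the probability above $\eps$. Let $\sigma'$ be the first time at which $|w_J|\le\delta'r$ in the network. With probability whose lower limit exceeds $\eps$, the network agrees with the $J$-network on $[\sigma',\sigma'+\eps r^2]$ and does not deadlock there, with $\sigma'\le r^2/\eps$. For small $\delta'$, this contradicts the absorbing property applied at $\sigma'$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Proposition \ref{prop:tame}, Lemma \ref{lem:local} applies with $r=n$, $\sigma=\Delta$ and $\delta<\min_ib_i/2$. So the processes are C-tight and $\zeta\le\tau$. At deadlock a whole cycle is full, so $\cZ(\zeta)\in D$ when $\zeta<\infty$. Hence $\zeta=\tau$. Lemmas \ref{lem:unique} and \ref{lem:limit} identify the law on $[0,\tau)$. The limit is continuous, and constant after $\tau$. This proves the existence of $\cZ(\tau-)$ and determines the law of the whole path.
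\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:dichotomy}}]
If $\P_z(\tau<\infty)=0$ for all $z$, then (i) follows from Theorem \ref{thm:main}. Otherwise this probability is positive at some interior point, because $\cZ$ spends no time on the faces. In the interior it is harmonic for the Brownian motion $\cX$, so it is positive at every interior point.

We claim that, for some $T$ and $c$, $\P(\Delta\le Tn^2)\ge c$ for all clean states and all large $n$. If not, there is a scaling sequence of clean states with $\Delta/n^2\to\infty$ in probability. By Lemmas \ref{lem:local} and \ref{lem:limit}, a limit point is in the interior at some fixed time with positive probability. Theorem \ref{thm:main}, applied from that time, gives a contradiction.

Now alternate cleaning with runs of length $Tn^2$. The number of runs before deadlock is dominated by a geometric variable. By Lemma \ref{lem:basic}(b,c), the total cleaning time has mean $o(n)$. So $\Delta^n/n^2$ is uniformly integrable, and (ii) follows.
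\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:two}}]
Let $J=\{i^+,j^+\}$. Under $\P_x^J$, a linear map turns $w$ into a standard Brownian motion with oblique reflection in a wedge. Let $\vartheta_i,\vartheta_j\in(-\pi/2,\pi/2)$ be the reflection angles, measured from the normals and positive toward the corner. By \cite[Theorem 2.2]{VW}, the corner is hit almost surely if $\vartheta_i+\vartheta_j>0$, and almost surely not otherwise. Comparing $\gamma_{i^+}$ with the conormal direction gives
\[
\tan\vartheta_i=\frac{\Gamma_{ij}+\Gamma_{ii}(\gamma_{i^+})_j}{(\Gamma_{ii}\Gamma_{jj}-\Gamma_{ij}^2)^{1/2}},
\]
and likewise for $j$. So the corner is hit exactly when $\chi>0$; compare \cite{Sa}.

If $\chi>0$, then $J$ is not avoided, so it is absorbing. Start the network near a point of type $J$. By \eqref{eq:T}, with probability bounded below it deadlocks in time $O(n^2)$, before meeting another face. So case (ii) holds. If $d=2$ and $\chi\le0$, then $D$ is this single corner. By localization and Girsanov's theorem it is never hit.

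For two exponential stations, $\Gamma_{ii}=2\mu_i$ and $\Gamma_{12}=-\mu_1p_{12}-\mu_2p_{21}$. Proposition \ref{prop:formulas} gives $(\gamma_{2^+})_1=\mu_1^2p_{12}/\mu_2^2$, and symmetrically for $\gamma_{1^+}$. Hence
\[
\chi=\frac{2(\mu_1-\mu_2)(\mu_1^2p_{12}-\mu_2^2p_{21})}{\mu_1\mu_2}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:tame}}\label{sec:tame}

Acyclic types are tame by Lemmas \ref{lem:osc} and \ref{lem:basic}(d). We proceed by induction on $|I|$. Throughout this section, $I$ is cyclic, its proper subsets are tame, and we work with the $I$-network. We first treat states with bounded $|w|$, then a single large scale, and then combine the scales.

\subsection{Deadlock from a bounded distance}

\begin{lemma}\label{lem:reach}
For each $r_0$ there are $t_0,c>0$ such that $\P(\Delta\le t_0)\ge c$ for all $n$ and all clean states with $|w|\le r_0$.
\end{lemma}

\begin{proof}
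Fix a cycle whose upper faces are in $I$. Its servers never idle. Since $\mu=(\mathrm{Id}-P^\top)^{-1}\lambda$ is positive, the cycle is reachable from $\cE$. Take a shortest path $i_0\to\dots\to i_l=j_1$ from $\cE$ to it, and write the cycle as $j_1\to\dots\to j_m\to j_1$.

Choose $C_0\ge M_0$ such that each draw lies in $[1/C_0,C_0]$ with probability at least $1/2$. We prescribe that all routing decisions on the path and the cycle follow these arrows. We also prescribe that all draws lie in $[1/C_0,C_0]$, except for one long service described below. We show that this forces deadlock by a fixed time. It involves a bounded number of choices, each of conditional probability bounded below, so the lemma will follow. Assume in what follows that deadlock has not yet occurred.

First, while all services are at most $C_0$, no customer stays blocked longer than a constant $t_1$. Indeed, let $t_k$ bound the lifetime of a chain of $k$ blocked servers, each blocked by the next and the last by some station $q$. These $k+1$ stations are distinct, so we may take $t_d=0$. The chain is broken after at most $d$ departures from $q$. Each departure takes one service, and possibly the lifetime of a chain of $k+1$ servers. So we may take $t_k=d(C_0+t_{k+1})$.

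By time $t_1$, all initially blocked customers have moved. Let the long service be the first one that $j_m$ starts after $t_1$. It starts by time $2t_1+C_0$. We prescribe its length to be in $[A,A']$, where $A$ is large and $A'$ makes the probability bounded below in $n$.

When the long service starts, the cycle has a bounded number of free places. During it, nobody leaves $j_m$, and customers leave $j_k$ only for $j_{k+1}$. So the number of entries to and departures from cycle stations during it is bounded independently of $A$. For large $A$, it therefore contains a window of length $(d+1)C_0$ with no such move.

In this window each $j_k$ with $k<m$ completes its service and cannot release its customer. So $j_k$ is blocked by $j_{k+1}$. We claim that $j_1$ is also full. Suppose not. If $l=0$, an external customer enters $j_1$ in the window, which is impossible. If $l\ge1$, server $i_{l-1}$ is not blocked and sends nobody to $j_1$. So it is idle throughout the window, except possibly in the last $C_0$ units. The same reasoning applies to $i_{l-2},\dots,i_0$ in turn. Thus $i_0$ is idle for longer than $C_0$, although it receives an external arrival in that time.

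So the whole cycle is full, and $j_1,\dots,j_{m-1}$ are blocked. This persists until the long service ends, and then $j_m$ is blocked by $j_1$.
\end{proof}

\subsection{A single scale}
For $K>2$ and $0<\eta<1/2$, define
\begin{align*}
\phi_{K,\eta}(x)&=\P_x^I\big(|w|\text{ exceeds $K$ before time $\tau$ and before it falls to }\eta\big),\\
\psi_K(x)&=\P_x^I\big(\textstyle\sup_{t<\tau}|w(t)|<K\big).
\end{align*}
These depend only on $w(x)$, so we view them as functions on $\R_+^I$. By the strong Markov property they are harmonic for the free Brownian motion: $\psi_K$ on $(0,K)^I$, and $\phi_{K,\eta}$ on the part of $(0,K)^I$ where $|x|>\eta$.

For the network started with $|w|=r$, let $\sigma$ be the first time at which it deadlocks or $|w|\notin(\eta r,Kr)$.

\begin{lemma}\label{lem:scale}
There is a compact set $\cK\subset\{x\in(0,\infty)^I:1/2\le|x|\le2\}$ with the following property. For all $K,\eta$ as above and $\eps>0$, there are $T$ and $r_0$ such that, from every clean state with $r=|w|\in[r_0,n/r_0]$,
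\begin{align}
\P\big(B,\ \{\sigma=\Delta\text{ or }|w(\sigma)|\ge Kr\}\big)&\ge\tfrac12\min_\cK\phi_{K,\eta}-\eps,\label{eq:up}\\
\P\big(B,\ \{\sigma=\Delta\text{ or }|w(\sigma)|\le\eta r\}\big)&\ge\tfrac12\min_\cK\psi_K-\eps,\label{eq:down}
\end{align}
where $B=\{\sigma\le Tr^2,\ Y(\sigma)\le Tr\}$.
\end{lemma}

\begin{proof}
Call a scaling sequence \emph{normalized} if $r=|w(0)|$ and $\kappa=0$. Before $\sigma$, the faces within distance $\eta r$ form a proper subset of $I$. So Lemmas \ref{lem:local} and \ref{lem:limit} apply to the processes stopped at $\sigma$.

\smallskip
\emph{Reaching the interior.} Let $A_\delta$ be the event that, by time $r^2$ and before $|w|$ leaves $(r/2,2r)$, the network deadlocks or has $\min_fw_f\ge\delta r$. We claim that for some $\delta>0$, $\liminf\P(A_\delta)\ge1/2$ along every normalized sequence.

Otherwise a diagonal argument gives one normalized sequence with $\limsup\P(A_\delta)\le1/2$ for every $\delta$. Take a limit point, stopped at deadlock or at the exit from $(r/2,2r)$. It is continuous and starts with $|w|=1$. So on $\{\zeta=0\}$ the stopping is due to deadlock. On $\{\zeta>0\}$ the limit visits the open orthant before $\zeta\wedge1$, by Lemma \ref{lem:limit}. Along this subsequence $\liminf\P(A_\delta)\to1$ as $\delta\downarrow0$, a contradiction. Put
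\[
\cK=\{x:\ \min_fx_f\ge\delta,\ 1/2\le|x|\le2\}.
\]

\smallskip
\emph{Tightness of $\sigma$.} From $\cK$, Brownian motion has probability at least $c$ of exceeding $K/\eta$ in unit time without touching a face. Combine this with the claim, applied at the current scale $|w|\in(\eta r,Kr)$. In each successive interval of length $2K^2r^2$, the time $\sigma$ then occurs with conditional probability asymptotically at least $c/2$. So $\sigma/r^2$ is tight along every normalized sequence. By C-tightness, so is $Y(\sigma)/r$.

\smallskip
\emph{The exit probabilities.} Restart the network when $w/r$ enters $\cK$, and suppose $w/r\to x\in\cK$. In a limit point, $\zeta<\infty$ and $\zeta\le\tau$. The limit can be continued to have law $\P_x^I$. If it stops at level $\eta$, the event defining $\phi_{K,\eta}$ fails. If it stops at level $K$, the event defining $\psi_K$ fails.

Together with the claim, this shows the following along normalized sequences. Without the event $B$, the probabilities in \eqref{eq:up} and \eqref{eq:down} have lower limits at least $\frac12\min_\cK\phi_{K,\eta}$ and $\frac12\min_\cK\psi_K$. If no $T,r_0$ worked, there would be a normalized sequence with $T\to\infty$ violating one of the inequalities. Along it $\P(B)\to1$ by tightness, which is a contradiction.
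\end{proof}

\subsection{Combining the scales}
Exactly one of two cases occurs.

\smallskip
\emph{Case 1: $\psi_K=0$ on $(0,\infty)^I$ for all $K$.} Then $I$ is avoided, because from any $x\notin D$ the SRBM visits the open orthant before $\tau$. Take $K=16$. As $\eta\downarrow0$, $\phi_{K,\eta}$ increases to $1$ on $\cK$. By Dini's theorem we can fix $\eta$ with $\min_\cK\phi_{K,\eta}\ge1/2$. With $\eps=1/20$, the probability in \eqref{eq:up} is at least $1/5$.

\smallskip
\emph{Case 2: some $\psi_K$ is positive at an interior point.} By harmonicity it is positive on $(0,K)^I$. Write $\min_\cK\psi_K=4p>0$. Choose $s\in(0,1)$ with $(K+1)^s\le1+p/4$, and then $\eta$ with $\eta^s\le1/4$. With $\eps=p$, the probability in \eqref{eq:down} is at least $p$.

\smallskip
Take $T$ and $r_0$ from Lemma \ref{lem:scale}, and let $r_0\le R\le n/r_0$. Starting from a clean state with $|w|\le R$, run the network in steps $k=0,1,\dots$. Let $\rho_k$ be the value of $|w|$ when step $k$ starts.
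\begin{itemize}
\item If $\rho_k\ge r_0$, the step is \emph{large}. Run until the time $\sigma$ for the scale $\rho_k$, but stop earlier if time $T\rho_k^2$ has passed or the push exceeds $T\rho_k$. Let $\tilde\rho_k$ be the value of $|w|$ at that moment. Then clean, and let $\epsilon_k$ be the displacement during cleaning.
\item If $\rho_k<r_0$, the step is \emph{small}. Run for the time $t_0$ of Lemma \ref{lem:reach} and then clean. Put $\tilde\rho_k=\rho_k$, and let $\epsilon_k$ be the displacement during the whole step.
\end{itemize}
Stop after the first step that ends in deadlock or with $|w|>R$. Let $N$ be the number of steps, and let $\sum'$ denote a sum over the large ones.

By Lemma \ref{lem:basic}(a--c), the cleaning in a large step has duration, push and displacement of conditional mean $o(\rho_k)$. We enlarge $r_0$ to make this as small a multiple of $\rho_k$ as is needed below. A large step then has mean push at most $C\rho_k$ and mean duration at most $C\rho_k^2$. By Lemma \ref{lem:reach}, the expected number of small steps is bounded. So their total duration, push and displacement have bounded means.

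We show in both cases that
\begin{equation}\label{eq:star}
\E\,(\text{total push during the $N$ steps})\le CR .
\end{equation}
The computations are made with $N\wedge m$ in place of $N$, followed by $m\to\infty$. They also show that $N<\infty$.

\smallskip
\emph{Case 1.} If a large step deadlocks before cleaning, redefine $\tilde\rho_k=K\rho_k$. On large steps, $\tilde\rho_k$ then has conditional mean at least $16\rho_k/5>3\rho_k$. We always have $\tilde\rho_k\le KR+1$, and $\tilde\rho_k-\rho_{k+1}\le\epsilon_k$ except in the last step. Telescoping gives
\[
2\,\E\sum\nolimits'\rho_k\le\E\sum_{k<N}(\tilde\rho_k-\rho_k)\le KR+1+\E\sum_{k<N}\epsilon_k\le KR+\E\sum\nolimits'\rho_k+C .
\]
So $\E\sum'\rho_k\le CR$, which proves \eqref{eq:star}.

\smallskip
\emph{Case 2.} Set $\tilde\rho_k=0$ if a large step deadlocks before cleaning, and set $\rho_{k+1}=0$ after any deadlock. On a large step, the conditional mean of $(\tilde\rho_k/\rho_k)^s$ is at most
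\[
p/4+(1-p)(1+p/4)\le1-p/2 .
\]
Also $\rho_{k+1}^s\le\tilde\rho_k^s+\epsilon_k^s$. So $\rho_{k+1}^s$ has conditional mean at most $(1-p/4)\rho_k^s$ on large steps, and at most $\rho_k^s+C$ on small ones. Summing,
\begin{equation}\label{eq:super}
\E\rho_N^s+\frac p4\,\E\sum\nolimits'\rho_k^s\le\rho_0^s+C .
\end{equation}
Since $\rho_k\le R^{1-s}\rho_k^s$ for $k<N$, this proves \eqref{eq:star}.

It also follows from \eqref{eq:super} that the steps end without deadlock with probability at most $(\rho_0^s+C)/R^s$. Their total duration has mean at most $CR^{2-s}(\rho_0^s+C)$. Now take a scaling sequence with $|w(0)|\le\delta r$, and put $R=r/r_0$. An initial cleaning has duration and displacement $o(r)$ in mean. The two bounds then give
\[
\limsup\P(\Delta>\eps r^2)\le C\delta^s(1+1/\eps)\qquad(\eps>0).
\]
So $I$ is absorbing.

\smallskip
\emph{The bound \eqref{eq:T}.} For bounded $r$ this follows from Lemma \ref{lem:basic}(a). So let $r$ be large, with $1+\|\xi\|\le r\le n/C$. Clean first, at a mean push of at most $Cr$. Then repeat the following round until deadlock.

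If $|w|\le r$, run the steps above with $R=r$. Unless they end in deadlock, we now have a clean state and a face $f$ with $w_f>r$. Run for time $(\eps r)^2$ or until $w_f=0$, and then clean. During this run the network agrees with the $(I\setminus\{f\})$-network. By \eqref{eq:T} for that type and Lemma \ref{lem:basic}(d), its push and maximal displacement have means at most $C\eps r$. Fix $\eps$ with $C\eps\le1/2$.

With conditional probability at least $1/2$, a round lasts at least $(\eps r)^2$ or ends in deadlock. So the number of rounds begun before time $r^2\wedge\Delta$ has bounded mean. By \eqref{eq:star}, each round has conditional mean push at most $Cr$. This proves \eqref{eq:T}. Hence $I$ is tame, and the induction is complete. \qed

\end{document}
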